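\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}{Setting}
\renewcommand{\thesetting}{\Alph{setting}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vV}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Soap bubbles in convex cones: a short proof of stability]{Soap bubbles in convex cones: a short proof of Lipschitz stability}
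\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Poggesi's Lipschitz stability theorem for Alexandrov's Soap Bubble Theorem in convex cones, with all the stated dependences of the constant. A single trace inequality, valid for every Sobolev function, replaces the trace theory for harmonic functions and reduces all versions of the theorem to one estimate. The same tools give stability for the Heintze-Karcher inequality. With a weight added, they also show that the exterior sphere condition is unnecessary.
\end{abstract}

\keywords{Alexandrov's Soap Bubble Theorem, Heintze-Karcher inequality, convex cones, torsion function, trace inequality, stability}
\subjclass{Primary 53A10, 35B35; Secondary 35N25, 35A23}

\maketitle

\section{Introduction}

Let $\Si\subseteq\RR^N$, $N\ge2$, be an open convex cone with vertex at the origin, and let $\Om$ be a smooth bounded domain such that $G=\Si\cap\Om$ is a Lipschitz domain. Apart from a small singular set, $\pa G$ consists of the hypersurface $\Ga_0=\Si\cap\pa\Om$ and of a smooth part $\Ga_1\subset\pa\Si$. We write $\nu$ for the outer unit normal and $H$ for the mean curvature of $\Ga_0$, normalized to be $1$ on the unit sphere. The torsion function of $G$ relative to $\Si$ solves
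\begin{equation}\label{torsion}
\De u=N \ \text{ in } G,\qquad u=0 \ \text{ on } \Ga_0,\qquad u_\nu=0 \ \text{ on } \Ga_1 .
\end{equation}
As in \cite{PT,Po}, it is assumed to lie in $W^{1,\infty}(G)\cap W^{2,2}(G)$; Setting \ref{setting} gives the details.

We denote by $\|\cdot\|_G$ and $\|\cdot\|_{\Ga_0}$ the $L^2$ norms, by $v_G$ the mean of $v$ over $G$, and by $d$ the diameter of $G$. Let $V$ be the span of $\{\nu(x):x\in\Ga_1\}$ and $k=\dim V$. The center $z$ is the orthogonal projection of $(x-\na u)_G$ onto $V^\perp$. With $\mathbf n$ the outer unit conormal of $\pa\Ga_0$ in $\Ga_0$, we set
\[
R=\frac{N|G|}{|\Ga_0|},\qquad
H_0=\frac1R-\frac{\int_{\pa\Ga_0}\ip{x-z}{\mathbf n}}{(N-1)N|G|},\qquad
M=\|u_\nu\|_{L^\infty(\Ga_0)},\qquad U=\max_{\ol G}(-u).
\]
Let $\la$, $\mu^{-1}$ and $\eta^{-1}$ be the best constants in
\[
\|v\|_{\Ga_0}^2\le\la^2\big(\|v\|_G^2+\|\na v\|_G^2\big),\qquad
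\|v-v_G\|_G\le\mu^{-1}\|\na v\|_G,\qquad
\|\vV\|_G\le\eta^{-1}\|D\vV\|_G ,
\]
for $v\in W^{1,2}(G)$ and for $\vV\in W^{1,2}(G;V)$ with $\ip{\vV}{\nu}=0$ on $\Ga_1$. Finally, $\La$ is $\mu^{-1}$ if $k=0$, $\eta^{-1}$ if $k=N$, and $\max\{\mu^{-1},\eta^{-1}\}$ otherwise. In \cite{Po}, $\la$ and $\La$ are called $\la_2(\Ga_0)$ and $\La_2(k)$.

\begin{thm}[Lipschitz stability for the Soap Bubble Theorem in a convex cone]\label{thm:SBT}
If $\int_{\pa\Ga_0}\ip{x-z}{\mathbf n}\le0$, then
\begin{equation}\label{main}
\big\||x-z|-R\big\|_{\Ga_0}\le\|x-z-R\nu\|_{\Ga_0}\le M\big[M+(N-1)\la^2(1+\La^2)\big]\,\|H_0-H\|_{\Ga_0}.
\end{equation}
The parameters can be estimated as follows.
\begin{enumerate}[(i)]
\item If $u_\nu\ge m>0$ on $\Ga_0$, then $\la^2\le\max\{2N,4U\}/m$.
\item We always have $U\le Nd^2/2$.
\item Under the $r_i$-uniform interior sphere condition relative to $\Si$, one can take $m=r_i$.
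\item Under the $r_e$-uniform exterior sphere condition relative to $\Si$, we have $M\le(r_e+d)^N/r_e^{N-1}$.
\end{enumerate}
\end{thm}

Thus the constant may be taken to depend only on $(N,\la,M,\La)$, or on $(N,m,U,M,\La)$ with $U$ replaceable by $d$ and $m$ by $r_i$, or on $(N,r_i,r_e,d,\La)$. These are all the assertions of Poggesi's main theorem \cite[Theorem 1.1]{Po}. The middle term of \eqref{main} also controls the normal; for $\Si=\RR^N$ such a bound is in \cite[Theorem 3.9]{MP3}.

The use of the torsion function in this problem goes back to Reilly \cite{Re} and Ros \cite{Ro}. It was made quantitative by Magnanini and Poggesi \cite{MP1,MP2}, and adapted to cones in \cite{CP,PT,Po}. Later developments concern Serrin's problem in cones \cite{PPR} and anisotropic curvature \cite{GP}, while \cite{FZ} treats sets of small excess in $\RR^N$ by other methods. We know of no proof of Theorem \ref{thm:SBT} other than that of \cite{Po}.

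Like \cite{MP2,Po}, we start from the formulas of Reilly and Minkowski and end with an absorption argument. The simplification lies in the machinery that \cite{Po} builds between these two points.

\emph{No trace theory for harmonic functions is needed.} In \cite{Po}, the constant $\la$ is removed through two integral identities for harmonic functions. They leave a second-order remainder on $\Ga_1$, and the stability argument is run a second time to absorb it. We bound $\la$ itself, by computing one divergence (Lemma \ref{lem:trace}). Hence the curvature term on $\Ga_1$ can be discarded at the outset, the exact soap bubble identities are not needed, and the argument is run once.

\emph{No torsion function of an annulus is needed.} In \cite{Po}, the bounds for $U$ and $M$ rest on this function and on locating its critical sphere, separately for $N=2$ and $N\ge3$. We use a parabola in one variable for $U$, and for $M$ a radial function whose monotonicity is evident.

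\emph{No compactness argument for vector fields is needed.} The finiteness of $\eta^{-1}$ follows directly from the usual trace and Poincar\'e inequalities.

\smallskip

The two remaining theorems are by-products and play no role in the proof of Theorem \ref{thm:SBT}. The first corresponds to \cite[Theorem 1.2]{Po}; the differences are explained in Remark \ref{rem:HK}.

\begin{thm}[Stability for the Heintze-Karcher inequality in a convex cone]\label{thm:HK}
If $H\ge0$, then for some $\rho>0$
\[
\Big\|\frac{|x-z|^2-\rho^2}{2}\Big\|_{\Ga_0}\le\sqrt{N-1}\;\la\,\La\sqrt{1+\mu^{-2}}\,\Big(\int_{\Ga_0}\frac1H-N|G|\Big)^{1/2},
\]
and $\la$ can be estimated by (i)--(iii) above.
\end{thm}

The second appears to be new even for $\Si=\RR^N$. It uses the fact that our trace inequality does not require harmonicity.

\begin{thm}[Lipschitz stability without sphere conditions]\label{thm:free}
If $\int_{\pa\Ga_0}\ip{x-z}{\mathbf n}\le0$, then
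\[
\|x-z-R\nu\|_{\Ga_0}\le C_N\,\frac{(d+\La)^3}{R}\,\|H_0-H\|_{\Ga_0},
\]
where $C_N$ depends only on $N$.
\end{thm}

Sections \ref{sec:identities}, \ref{sec:poincare} and \ref{sec:torsion} contain the integral identities, the Poincar\'e inequality and the pointwise estimates. Theorem \ref{thm:SBT} is proved in Section \ref{sec:stability}, and the by-products in Section \ref{sec:remarks}.

\section{Integral identities}\label{sec:identities}

\begin{setting}\label{setting}
We keep the hypotheses of \cite{Po}. The boundary of $G$ is the union of $\Ga_0$, of a relatively open smooth part $\Ga_1\subset\pa\Si$, and of a closed set $\cS\subset\pa\Si$ that contains the $(N-2)$-dimensional manifold $\pa\Ga_0$. The set $\cS$ has finite upper Minkowski content in some dimension at most $N-2$, so that
\begin{equation}\label{content}
|\{x:\dist(x,\cS)\le\ve\}|=O(\ve^2)\quad\text{as }\ve\to0 .
\end{equation}
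The solution of \eqref{torsion} belongs to $W^{1,\infty}(G)\cap W^{2,2}(G)$ and to $C^2(G\cup\Ga_0\cup\Ga_1)$.
\end{setting}

We write
\[
X=x-z,\qquad h=\tfrac12|X|^2-u,\qquad \de=H_0-H .
\]
Since $\Si$ is a cone and $z\in V^\perp$, both $X$ and $\na h=X-\na u$ are tangent to $\Ga_1$. The divergence theorem therefore gives
\begin{equation}\label{flux}
\int_{\Ga_0}u_\nu=\int_{\Ga_0}\ip{X}{\nu}=N|G|=R\,|\Ga_0| .
\end{equation}
On $\Ga_0$, the tangential part of $X$ has divergence $(N-1)(1-H\ip{X}{\nu})$. Integrating it, we find that $\int_{\Ga_0}H\ip{X}{\nu}=|\Ga_0|-\frac1{N-1}\int_{\pa\Ga_0}\ip{X}{\mathbf n}=H_0N|G|$. By \eqref{flux}, this Minkowski formula reads
\begin{equation}\label{minkowski}
\int_{\Ga_0}\de\,\ip{X}{\nu}=0 .
\end{equation}

\begin{lem}[Reilly's inequality]\label{lem:reilly}
We have
\begin{equation}\label{reilly}
\frac{\|\na^2h\|_G^2}{N-1}\le\int_{\Ga_0}u_\nu(1-Hu_\nu).
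\end{equation}
\end{lem}

\begin{proof}
Weinberger's function $P=\frac12|\na u|^2-u$ (see \cite{We}) belongs to $W^{1,2}(G)$, and $\De P=|\na^2u|^2-N=|\na^2h|^2$. On $\Ga_0$ we have $\na u=u_\nu\nu$ and $N=u_{\nu\nu}+(N-1)Hu_\nu$, so
\[
P_\nu=u_\nu(u_{\nu\nu}-1)=(N-1)\,u_\nu(1-Hu_\nu),
\]
which is bounded. On $\Ga_1$, differentiating $\ip{\na u}{\nu}=0$ in the tangent direction $\na u$ gives $P_\nu=-\ip{D\nu\,\na u}{\na u}$. This is nonpositive because $\Si$ is convex.

Let $\chi_\ve=\min\{1,(\dist(\cdot,\cS)/\ve-1)_+\}$, which vanishes near $\cS$. Then
\[
\int_G\chi_\ve\,\De P+\int_G\ip{\na\chi_\ve}{\na P}\le\int_{\Ga_0}\chi_\ve P_\nu .
\]
By \eqref{content}, $\na\chi_\ve$ is bounded in $L^2$ and is supported on a set whose measure tends to zero. Hence the second integral tends to zero with $\ve$, and \eqref{reilly} follows.
\end{proof}

\section{A Poincar\'e-type inequality}\label{sec:poincare}

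\begin{lem}\label{lem:poincare}
The constant $\La$ is finite. If $\vV\in W^{1,2}(G;\RR^N)$ is tangent to $\Ga_1$ and $\vV_G\in V$, then $\|\vV\|_G\le\La\|D\vV\|_G$.
\end{lem}

\begin{proof}
The form $a\mapsto\int_{\Ga_1}\ip{a}{\nu}^2$ is positive definite on $V$, since $\nu$ is continuous on $\Ga_1$ and spans $V$. So, for $\vV$ as in the statement and constants depending on $G$ and $\Ga_1$,
\[
|\vV_G|^2\le C\int_{\Ga_1}\ip{\vV_G}{\nu}^2=C\int_{\Ga_1}\ip{\vV_G-\vV}{\nu}^2\le C'\|D\vV\|_G^2 ,
\]
by the usual trace and Poincar\'e inequalities. As $\|\vV-\vV_G\|_G\le\mu^{-1}\|D\vV\|_G$, it follows that $\eta^{-1}$ and $\La$ are finite. To get the constant $\La$, apply the definition of $\eta$ to the $V$-component of $\vV$, which is tangent to $\Ga_1$, and that of $\mu$ to the $V^\perp$-component, which has zero mean.
\end{proof}

The choice of $z$ means that $(\na h)_G\in V$. Therefore
\begin{equation}\label{gradh}
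\|\na h\|_G\le\La\|\na^2h\|_G,\qquad \|\na h\|_{\Ga_0}^2\le\la^2(1+\La^2)\|\na^2h\|_G^2 .
\end{equation}

\section{Estimates for the torsion function relative to a cone}\label{sec:torsion}

Following \cite{Po}, $G$ satisfies the \emph{$r$-uniform interior (exterior) sphere condition relative to $\Si$} if each $x\in\ol\Ga_0$ is the only common point of $\ol\Ga_0$ and some closed ball $\ol B_r(x_0)$ with $x_0\in\ol G$ (respectively $x_0\in\ol\Si\setminus\ol G$). The convex set $\Si\cap B_r(x_0)$ misses $\Ga_0$, so it lies inside (respectively outside) $G$. In particular, $x_0=x\mp r\nu(x)$ when $x\in\Ga_0$.

\begin{lem}\label{lem:barriers}
We have $u\le0$, and items (ii), (iii), (iv) of Theorem \ref{thm:SBT} hold.
\end{lem}

\begin{proof}
Suppose that $\phi\in W^{2,2}(G)$ satisfies $\De\phi\ge0$ in $G$, $\phi\le0$ on $\Ga_0$ and $\phi_\nu\le0$ on $\Ga_1$. Green's formula gives $\int_G|\na\phi_+|^2\le0$, and so $\phi\le0$. The choice $\phi=u$ shows that $u\le0$.

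Each barrier $b$ below solves $\De b=N$ in all of $G$, and we take $\phi=\pm(u-b)$. Its sign conditions on $\Ga_1$ come from the convexity of the cone:
\[
\ip{y-x_0}{\nu(y)}=-\ip{x_0}{\nu(y)}\ge0\qquad\text{for }y\in\Ga_1,\ x_0\in\ol\Si .
\]

(ii) Fix a unit vector $e\in\ol\Si$, let $t=\min_{y\in\ol G}\ip{y}{e}$, and put $b(y)=\frac N2\big[(\ip{y}{e}-t)^2-d^2\big]$. Then $b\le0$ on $\Ga_0$ and $b_\nu\le0$ on $\Ga_1$. Hence $u\ge b\ge-Nd^2/2$.

(iii) Given $x\in\Ga_0$ and the center $x_0$ of its interior ball, put $b(y)=\frac12(|y-x_0|^2-r_i^2)$. Then $b\ge0$ on $\Ga_0$ and $b_\nu\ge0$ on $\Ga_1$. Hence $u\le b$ with equality at $x$, and $u_\nu(x)\ge b_\nu(x)=r_i$.

(iv) Given $x\in\Ga_0$ and the center $x_0$ of its exterior ball, put $L=r_e+d$ and
\[
b(y)=\int_{r_e}^{|y-x_0|}\big(s-L^Ns^{1-N}\big)\,ds .
\]
On $\ol G$ we have $r_e\le|y-x_0|\le L$, and in this range the integrand is nonpositive. So $b\le0$ on $\Ga_0$ and $b_\nu\le0$ on $\Ga_1$. Hence $u\ge b$ with equality at $x$, and $0\le u_\nu(x)\le b_\nu(x)=L^Nr_e^{1-N}-r_e$.
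\end{proof}

\section{Sharp quantitative rigidity}\label{sec:stability}

\subsection{A trace inequality for all Sobolev functions}

The boundary weight $u_\nu$ was used for harmonic functions in \cite{MP2,Po}. Harmonicity can be dispensed with by completing a square, as one does for Hardy inequalities based on the torsion function (see \cite{BR}).

\begin{lem}\label{lem:trace}
Every $v\in W^{1,2}(G)$ satisfies
\begin{equation}\label{trace}
\int_{\Ga_0}v^2\,u_\nu\le2N\|v\|_G^2+4U\|\na v\|_G^2 .
\end{equation}
\end{lem}

\begin{proof}
By density, we may take $v\in C^\infty(\ol G)$. Since $U\le U-u\le2U$,
\begin{align*}
\dv\big[(U-u)\,v^2\,\na u\big]&=N(U-u)v^2+(U-u)^2|\na v|^2-\big|v\na u-(U-u)\na v\big|^2\\
&\le2NU\,v^2+4U^2|\na v|^2 .
\end{align*}
The normal component of the field is $Uv^2u_\nu$ on $\Ga_0$ and zero on $\Ga_1$. Integrate and divide by $U$.
\end{proof}

\subsection{Lipschitz stability for the Soap Bubble Theorem}

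\begin{proof}[Proof of Theorem \ref{thm:SBT}]
Item (i) follows from Lemma \ref{lem:trace}, and (ii)--(iv) are in Lemma \ref{lem:barriers}. To prove \eqref{main}, we estimate the single quantity
\[
Z=|u_\nu-R|+|\na h|\quad\text{on }\Ga_0 .
\]
This suffices, because $X-R\nu=(u_\nu-R)\nu+\na h$ gives $\big||X|-R\big|\le|X-R\nu|\le Z$.

The hypothesis says that $H_0\ge1/R$, that is, $H\ge1/R-\de$. By \eqref{flux}, we have $R\le M$ and $\int_{\Ga_0}u_\nu(1-u_\nu/R)=-\|u_\nu-R\|_{\Ga_0}^2/R$. Hence \eqref{reilly} and \eqref{minkowski}, with $\ip{X}{\nu}=u_\nu+h_\nu$, yield
\[
E:=\frac{\|\na^2h\|_G^2}{N-1}+\frac{\|u_\nu-R\|_{\Ga_0}^2}{R}
\le\int_{\Ga_0}\de\,u_\nu^2
=\int_{\Ga_0}\de\,\big[u_\nu(u_\nu-R)-R\,h_\nu\big]
\le M\|\de\|_{\Ga_0}\|Z\|_{\Ga_0}.
\]
On the other hand, \eqref{gradh} and the Cauchy-Schwarz inequality give
\[
\|Z\|_{\Ga_0}^2\le\Big(\|u_\nu-R\|_{\Ga_0}+\la\sqrt{1+\La^2}\,\|\na^2h\|_G\Big)^2\le\big[R+(N-1)\la^2(1+\La^2)\big]\,E .
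\]
Together with $R\le M$, these two inequalities prove \eqref{main}.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{The Heintze-Karcher inequality}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
We may assume that $\int_{\Ga_0}1/H<\infty$. From $(1-Hu_\nu)^2\ge0$ we get $u_\nu(1-Hu_\nu)\le1/H-u_\nu$. So \eqref{reilly} and \eqref{flux} give
\[
\|\na^2h\|_G^2\le(N-1)\Big(\int_{\Ga_0}\frac1H-N|G|\Big).
\]
Set $\rho^2=2h_G$, which is positive since $u\le0$. On $\Ga_0$ we have $h-h_G=(|X|^2-\rho^2)/2$, and by \eqref{gradh}
\[
\|h-h_G\|_{\Ga_0}\le\la\sqrt{1+\mu^{-2}}\,\|\na h\|_G\le\la\,\La\sqrt{1+\mu^{-2}}\,\|\na^2h\|_G .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:HK}
We always have $\la\ge1$. Indeed, for a unit vector $e\in\ol\Si$ and $v=\exp\ip{x}{e}$, one has $\|v\|_G^2+\|\na v\|_G^2=\int_G\dv(v^2e)\le\|v\|_{\Ga_0}^2$. For $k<N$ we also have $\mu^{-1}\le\La$. In that case our constant is at most $\sqrt{N-1}\,\la^2(1+\La^2)$, the first constant of \cite[Theorem 1.2]{Po}.

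Two points of that statement are not reproduced here. First, for $k=N$ our constant retains $\mu$. The proof in \cite{Po} removes it by using $\mu^{-1}\le\La$, which for $k=N$ does not follow from the definition of $\La$. Second, the constant $\sqrt{N-1}\,(N\La^2+2U)/m$ printed there scales like a length, whereas the inequality requires a length to the power $3/2$. Large dilations of a non-spherical ellipsoid in $\Si=\RR^N$ show that this formula cannot hold. The dependence on $m$ and $U$ is recovered through item (i).
\end{rem}

\subsection{Removing the sphere conditions}

We repeat the proof of Theorem \ref{thm:SBT} with $\sqrt{1+2P}$ in place of $P$, so that the boundary terms grow only linearly in $u_\nu$. The subharmonicity of the square root of the $P$-function is a Kato-type inequality and appears in \cite[Theorem 8]{SM}. Energies of linear growth are also used, in another way, in \cite{FZ}.

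\begin{proof}[Proof of Theorem \ref{thm:free}]
Below, $C$ depends only on $N$, and $f=u_\nu\ge0$.

\emph{Normalization.} For $e\in V^\perp$ we have $\int_G\ip{\na u}{e}=\int_{\pa G}u\ip{e}{\nu}=0$, so $X_G\in V$. Lemma \ref{lem:poincare} gives $\|X\|_G^2\le N\La^2|G|$, and hence $\max_{\ol G}|X|\le d+\sqrt N\La$. By scaling, it is enough to assume $\max_{\ol G}|X|=1$ and prove that $R\|Z\|_{\Ga_0}\le C(1+\La^2)\|\de\|_{\Ga_0}$. Now $R\le1$ by \eqref{flux}, and $U\le2N$ by Lemma \ref{lem:barriers}.

\emph{The weighted Reilly inequality.} Let $S=\sqrt{1+2P}$, so that $S\ge\max\{1,|\na u|\}$ and $S\na S=-\na^2h\,\na u$. Since $\na^2h$ is symmetric and trace-free, $|\na S|^2\le\frac{N-1}{N}|\na^2h|^2$. Therefore $S\De S=|\na^2h|^2-|\na S|^2\ge|\na^2h|^2/N$. As $S_\nu=P_\nu/S$, the cut-off argument of Lemma \ref{lem:reilly} applies to $S$ and gives
\[
A:=\int_G\frac{|\na^2h|^2}{S}\le N(N-1)\int_{\Ga_0}g(f)(1-Hf),\qquad g(t)=\frac{t}{\sqrt{1+t^2}} .
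\]
Using $H\ge1/R-\de$, \eqref{flux} and \eqref{minkowski} as before, we obtain
\[
\frac{A}{N(N-1)}+\frac1R\int_{\Ga_0}\big(g(f)-g(R)\big)(f-R)\le\int_{\Ga_0}\de\,\big[f\big(g(f)-g(R)\big)-g(R)h_\nu\big].
\]
On $\Ga_0$ we have $S=\sqrt{1+f^2}$. With $\sigma=\sqrt{1+R^2}\le\sqrt2$,
\[
g(f)-g(R)=\frac{f+R}{\sigma(\sigma f+RS)}\cdot\frac{f-R}{S},
\]
and the first factor lies in $[1/4,1]$. Consequently
\begin{equation}\label{weighted}
A+\int_{\Ga_0}\frac{(f-R)^2}{RS}\le C\|\de\|_{\Ga_0}\|Z\|_{\Ga_0}.
\end{equation}

\emph{The trace estimate.} The field $\vV=\na h/\sqrt S$ is tangent to $\Ga_1$. From $|\na h|\le2S$ and $|\na S|\le|\na^2h|$ we get $\|D\vV\|_G^2\le4A$. Let $a$ be the projection of $\vV_G$ onto $V^\perp$. By Lemma \ref{lem:poincare}, $\|\vV-a\|_G^2\le4\La^2A$. Since $\int_G\sqrt S\,\ip{\vV}{a}=\int_G\ip{\na h}{a}=0$,
\[
|a|^2|G|\le\int_G\sqrt S\,\ip{a-\vV}{a}\le|a|\,\|\vV-a\|_G\Big(\int_GS\Big)^{1/2}.
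\]
Moreover, $\int_GS\le\int_GS^2=|G|-(N+2)\int_Gu\le C|G|$. Thus $\|\vV\|_G^2\le C\La^2A$, and Lemma \ref{lem:trace}, applied to the components of $\vV$, gives
\begin{equation}\label{weightedtrace}
\int_{\Ga_0}\frac{f\,|\na h|^2}{S}\le C(1+\La^2)A .
\end{equation}

\emph{Conclusion.} On $\Ga_0$ we have $f-1\le|\na h|\le f+1$ and $S\le1+f$. We claim that
\[
R\,S\,Z^2\le32\Big(f\,|\na h|^2+\frac{(f-R)^2}{R}\Big).
\]
If $f\ge2$, this follows from $S\le2f$ and $Z\le3|\na h|$. If $R/2\le f<2$, it follows from $S\le3$ and $R\le2f$. If $f<R/2$, it follows from $S\le2$, $Z\le2$ and $(f-R)^2\ge R^2/4$. Dividing by $S$, integrating, and using \eqref{weighted} and \eqref{weightedtrace}, we arrive at $R\|Z\|_{\Ga_0}^2\le C(1+\La^2)\|\de\|_{\Ga_0}\|Z\|_{\Ga_0}$.
\end{proof}

Under the interior sphere condition, $R\ge r_i$ by \eqref{flux} and Lemma \ref{lem:barriers}. The constant in Theorem \ref{thm:free} then depends only on $N$, $r_i$, $d$ and $\La$.

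\end{document}
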